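# Quadratic oscillations in nonlinear Schrödinger equations: general potentials, the critical power, and below

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the data for which a semi-classical nonlinear Schrödinger equation differs at leading order from the linear one. The potential is only assumed to have a bounded Hessian, and the power ranges from the $L^2$-critical one, included, to the energy-critical one, excluded. The sole obstruction is a wave packet produced by the linear flow. Without potential and for bounded data, we go below the $L^2$-critical power. At the critical power we also prove global existence for large $L^2$ data and a superposition principle. In an appendix, counterexamples show that the assumptions on the power and on the potential are needed.

## 1. Introduction

Consider the initial value problem
$$
i\varepsilon\partial_tu^\varepsilon+\tfrac12\varepsilon^2\Delta u^\varepsilon=V(t,x)u^\varepsilon+\kappa\varepsilon^{n\sigma}|u^\varepsilon|^{2\sigma}u^\varepsilon,\qquad u^\varepsilon_{|t=0}=u_0^\varepsilon,\tag{1.1}
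$$
where $x\in\mathbb R^n$, $0<\varepsilon\le1$ and $\kappa=\pm1$. Take $V=0$, $\kappa=1$ and $u_0^\varepsilon=f(x)e^{-i|x|^2/2\varepsilon}$. All the rays then pass through the origin at time $1$, and Carles [Car00] showed that the nonlinear term is felt there and nowhere else. Can another geometry have such an effect?

Carles, Fermanian Kammerer and Gallagher [CFG03] answered in the negative for $V=0$ or $V=|x|^2/2$, $\kappa=1$ and $2/n<\sigma<2/(n-2)$. Let $v^\varepsilon(t)=U^\varepsilon(t,0)u_0^\varepsilon$ be the linear solution ($\kappa=0$). For data of bounded energy which are not concentrated initially, they proved, in the spirit of [Gér96], that $u^\varepsilon-v^\varepsilon\to0$ in the energy norm on $[0,T]$ exactly when
$$
\sup_{0\le t\le T}\varepsilon^{n\sigma}\|v^\varepsilon(t)\|_{2\sigma+2}^{2\sigma+2}\xrightarrow[\varepsilon\to0]{}0.\tag{1.2}
$$
They also showed that only quadratic oscillations make (1.2) fail, and left the case $\sigma=2/n$ open.

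For $V=0$, that case was settled by Carles and Keraani [CK07] when $n\le2$, and Bégout and Vargas [BV07] supplied the profile decomposition needed when $n\ge3$. Condition (1.2) is then no longer sufficient, because all scales between $\varepsilon$ and $\sqrt\varepsilon$ matter. Quadratic potentials with concentrated data are treated in [CM04].

For general potentials, the critical case calls for an inverse Strichartz inequality. One was proved by Jao, Killip and Visan [JKV19] for $n=1$, and by Jao [Jao20] for all $n$, when the derivatives of $V$ of orders $2$ to some $N(n)$ are bounded. Both papers aim at the large data $L^2$ theory with a potential, such as an anisotropic trap, and leave that theory open. We know of no earlier linearizability criterion for general potentials, or for $\sigma<2/n$.

**Notation.** We set
$$
p=2+\frac4n,\qquad \gamma=(n+2)\sigma,\qquad s=\frac n2-\frac1\sigma,\qquad [V]=\|\nabla_x^2V\|_{L^\infty}.
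$$
We write $\|\cdot\|_r$ for Lebesgue norms at fixed time and $\|\cdot\|_{L^r}$ for space-time norms. We fix $g\in C_c^\infty(B(0,1))$ with $g\ge0$ and $\|g\|_2=1$. For $\lambda>0$ and $z=(y,\eta)\in\mathbb R^{2n}$, let
$$
G^\varepsilon_{\lambda,z}\phi(x)=\lambda^{-n/2}e^{i\eta\cdot(x-y)/\varepsilon}\,\phi\Big(\frac{x-y}\lambda\Big).
$$

**Assumptions.**

- (H1) $V$ is real, measurable in $t$ and $C^{1,1}$ in $x$, and $V(t,0)$, $\nabla V(t,0)$, $\nabla^2V$ are bounded.
- (H2) $\sigma\ge2/n$, and $\sigma<2/(n-2)$ if $n\ge3$. Thus $0\le s<1$.
- (H3) $u_0^\varepsilon$ is bounded in $X_\varepsilon$. Here $X_\varepsilon=L^2$ if $\sigma=2/n$. Otherwise $\|f\|_{X_\varepsilon}=\|\varepsilon\nabla f\|_2+\|\omega f\|_2$, with $\omega=1$ if $\nabla V$ is bounded and $\omega=\langle x\rangle$ if not.

Fix $T>0$. We call $u^\varepsilon$ *linearizable* in a given norm if it exists on $[0,T]$ for small $\varepsilon$, and $u^\varepsilon(t)-v^\varepsilon(t)\to0$ in that norm, uniformly on $[0,T]$.

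**Theorem 1.1.** *Under (H1)–(H3), the following are equivalent.*

1. *$u^\varepsilon$ is linearizable in $X_\varepsilon$.*
2. *$u^\varepsilon$ is linearizable in $L^2$.*
3. *$\varepsilon^{n\gamma/2-n-1}\int_0^T\!\int|v^\varepsilon|^\gamma\,dx\,dt\to0$.*
4. *The data contain no focusing wave:*
$$
\sup_{0\le t\le T}\ \sup_{0<\lambda\le\sqrt\varepsilon}\ \sup_{z}\ \Big(\frac\varepsilon\lambda\Big)^s\big|\langle u_0^\varepsilon,\,U^\varepsilon(0,t)G^\varepsilon_{\lambda,z}g\rangle\big|\to0.
$$

*If $\sigma>2/n$, they are also equivalent to (1.2).*

*Remark.* If $V=0$ and $\varepsilon t/\lambda^2\to\infty$, the test function in (4) equals
$$
\Big(\frac{\lambda}{\varepsilon t}\Big)^{n/2}\widehat g\Big(\frac{\lambda(y-x-t\eta)}{\varepsilon t}\Big)e^{-i|x-y|^2/2\varepsilon t},
$$
up to a constant factor and $o(1)$ in $L^2$. These are the quadratic oscillations of [CFG03]. Both signs of $\kappa$ are allowed in Theorem 1.1, and so is initial concentration.

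The criterion can be checked on the rays.

**Corollary 1.2.** *Assume in addition that $V$ is smooth, with bounded space derivatives of every order $\ge2$. Suppose that each Wigner measure $\nu_0$ of $u_0^\varepsilon$ has mass $\lim\|u_0^\varepsilon\|_2^2$ along the sequence defining it, and that its image $\nu_t$ by the Hamiltonian flow satisfies*
$$
\nu_t\perp\delta_y\otimes d\xi\qquad\text{for all }t\in[0,T],\ y\in\mathbb R^n.
$$
*If $\sigma=2/n$, suppose also that $\nu_0$ has no atom. Then $u^\varepsilon$ is linearizable.*

In particular, WKB data $ae^{i\varphi/\varepsilon}$ with $\varphi\in C^1$ are linearizable unless the rays from a set of positive measure meet at one point.

Below $2/n$, the criterion fails for general data (see the Appendix). It survives for bounded data, which include WKB data with bounded amplitudes. Let $Ef(\tau,\zeta)=\int e^{i\tau|x|^2/2-i\zeta\cdot x}f(x)\,dx$, and let $\gamma_n$ be the infimum of the exponents $q$ such that
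$$
\|Ef\|_{L^q(\mathbb R^{1+n})}\lesssim\|f\|_r,\qquad n\Big(1-\frac1r\Big)=\frac{n+2}q.\tag{1.3}
$$
One has $\frac{2(n+1)}n\le\gamma_n\le\frac{2(n+3)}{n+1}$. The upper bound is classical for $n=1$ and due to Tao [Tao03] for $n\ge2$.

**Theorem 1.3.** *Let $V=0$ and $\gamma_n/(n+2)<\sigma<2/n$, which is the case whenever*
$$
\frac{2(n+3)}{(n+1)(n+2)}<\sigma<\frac2n.
$$
*Assume that $\|u_0^\varepsilon\|_2+\|\varepsilon\nabla u_0^\varepsilon\|_2+\|u_0^\varepsilon\|_\infty$ is bounded. Then linearizability in $L^2$, linearizability in the norm $\|f\|_2+\|\varepsilon\nabla f\|_2$, and (1.2) are equivalent.*

We next describe the solution at the critical power when it is not linearizable. Let $Q$ be the ground state of $\frac12\Delta Q-Q+Q^{1+4/n}=0$.

**Theorem 1.4.** *Let $\sigma=2/n$, assume (H1), and let $\|u_0^\varepsilon\|_2\le m$, with $m<\|Q\|_2$ if $\kappa=-1$.*

*(i) For every $\varepsilon\in\,]0,1]$ the solution is global, and*
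$$
\varepsilon\int_0^T\!\!\int|u^\varepsilon|^p\le C\big(n,m,[V]T^2\big).
$$

*(ii) Suppose that the space derivatives of $V$ of every order $\ge2$ are bounded. There is $T_0(V)>0$ such that the following holds for $T\le T_0$, along a subsequence. There are $\phi_j\in L^2$, $t_j^\varepsilon\in[0,T]$, $\lambda_j^\varepsilon\le\sqrt\varepsilon$ and $z_j^\varepsilon$ such that, for every $\ell$,*
$$
u_0^\varepsilon=\sum_{j\le\ell}f_j^\varepsilon+r_\ell^\varepsilon,\qquad f_j^\varepsilon=U^\varepsilon(0,t_j^\varepsilon)G^\varepsilon_{\lambda_j^\varepsilon,z_j^\varepsilon}\phi_j,\qquad\|u_0^\varepsilon\|_2^2=\sum_{j\le\ell}\|\phi_j\|_2^2+\|r_\ell^\varepsilon\|_2^2+o(1).
$$
*Moreover, if $u_j^\varepsilon$ solves (1.1) with datum $f_j^\varepsilon$, then*
$$
\lim_{\ell\to\infty}\limsup_{\varepsilon\to0}\Big(\varepsilon\|U^\varepsilon(\cdot,0)r_\ell^\varepsilon\|_{L^p}^p+\Big\|u^\varepsilon-\sum_{j\le\ell}u_j^\varepsilon-U^\varepsilon(\cdot,0)r_\ell^\varepsilon\Big\|_{L^\infty(0,T;L^2)}\Big)=0.
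$$

*Remark.* With $\varepsilon=1$, part (i) solves the global existence problem raised in [JKV19, Jao20]. Part (ii) can be restarted at time $T_0$.

The linear tool behind these results is the following.

**Theorem 1.5.** *Let $\varepsilon=1$, assume (H1), and let $v$ be a linear solution on a compact interval $I$, with $\|v(t)\|_2=1$. Then*
$$
\|v\|_{L^p(I\times\mathbb R^n)}\le C\sup\Big\{|\langle v(t),G^1_{\lambda,z}g\rangle|^\theta:\ t\in I,\ 0<\lambda\le|I|^{1/2},\ z\in\mathbb R^{2n}\Big\},
$$
*where $\theta=\theta(n)>0$, and $C$ depends only on $n$, $g$ and an upper bound for $[V]|I|^2$.*

For smooth potentials, with a Gaussian in place of $g$, this is Jao's theorem. What is new is that two derivatives suffice. We use decoupling, where [Jao20] extends Tao's bilinear estimate; see [ST25] for bilinear estimates along rough flows. The Appendix shows that Theorem 1.1 is false for $C^{1,a}$ potentials, for every $a<1$.

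We do not treat the energy-critical power, nor superposition for $\sigma\ne2/n$. Theorem 1.3 fails for $\sigma\le1/n$, and we leave the range $1/n<\sigma\le\gamma_n/(n+2)$ open.

Section 2 gathers the linear tools. Section 3 derives Theorem 1.1 and its corollary from Theorem 1.5, which is proved in Section 4. Sections 5 and 6 contain the proofs of Theorems 1.3 and 1.4.

## 2. General facts on the linear equation

Here $\varepsilon=1$. Put $L=L_V=i\partial_t+\frac12\Delta-V$, $F(u)=|u|^{2\sigma}u$ and $\pi(z)=G^1_{1,z}$.

The dilation $u\mapsto\lambda^{n/2}u(t_0+\lambda^2t,\lambda x)$ changes $V$ into $\lambda^2V(t_0+\lambda^2t,\lambda x)$ and preserves $[V]|I|^2$. Let $z^t=(x^t,\xi^t)$ solve $\dot x=\xi$, $\dot\xi=-\nabla V(t,x)$ with $z^0=z$. Set
$$
\alpha(t,z)=\int_0^t\Big(\tfrac12|\xi^{t'}|^2-V(t',x^{t'})\Big)dt',\qquad V^z(t,y)=V(t,x^t+y)-V(t,x^t)-y\cdot\nabla V(t,x^t).
$$
A direct computation gives the Galilean identity
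$$
L_V\big(e^{i\alpha}\pi(z^t)w\big)=e^{i\alpha}\pi(z^t)L_{V^z}w.\tag{2.1}
$$
The potential $V^z$ is *centered*, meaning that it vanishes at $0$ with its gradient, and $[V^z]=[V]$. This transformation commutes with $F$.

Fujiwara [Fuj79] proved the following. If the space derivatives of a centered potential of every order $\ge2$ are bounded, its propagator is unitary, preserves $\mathcal S$, and satisfies
$$
\|U(t,t')\|_{L^1\to L^\infty}\le C|t-t'|^{-n/2}\tag{2.2}
$$
for small $|t-t'|$, with constants depending only on those bounds. By (2.1), centering is not needed.

If $[V]\le1$, convolution with an even mollifier gives
$$
V=V_1+V_2,\qquad\|V_2\|_{L^\infty}\lesssim[V],\qquad[V_1]\le[V],\tag{2.3}
$$
where the propagator $U_1$ of $V_1$ satisfies (2.2) for $|t-t'|\le\tau_0(n)\le1$.

Call $(q,r)$ admissible if $2/q=n(1/2-1/r)$. Fix such a pair $(q_1,r_1)$ with $2<q_1<p<r_1<\infty$, and put
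$$
S=L^\infty L^2\cap L^{q_1}L^{r_1}\subset L^p,\qquad S'=L^1L^2+L^{p'}.
$$
Treating $V_2u$ as a source term, we obtain the unitary propagator $U$ of $V$, uniqueness in $L^\infty L^2$, and the Strichartz estimate
$$
\|u\|_{S(I)}\lesssim\|u(t_0)\|_2+\|Lu\|_{S'(I)},\qquad t_0\in I.\tag{2.4}
$$
The constant depends only on an upper bound for $[V]|I|^2$.

In the next two lemmas, $[V]\le1$ and $t\in[0,1]$. The flow $z\mapsto z^t$ then preserves Lebesgue measure and is bi-Lipschitz with constant $e$.

**Lemma 2.1.** *For $r\ge1$, $\ |\{t:|x^t(z)-x^t(z')|\le r\}|\lesssim r/\langle z-z'\rangle$.*

*Proof.* We may assume $d=|z-z'|\ge100r$. Let $y(t)=x^t(z)-x^t(z')$, and suppose $|y(t_1)|\le r$. Then $|\dot y(t_1)|\ge d/3$. Since $|\ddot y|\le|y|$, we have, with $h=|t-t_1|$,
$$
|y(t)-y(t_1)-(t-t_1)\dot y(t_1)|\le r(\cosh h-1)+|\dot y(t_1)|(\sinh h-h).
$$
Hence $|y(t)|\ge\frac4{15}hd-2r$. ∎

We use a wave packet parametrix of a classical type (see [KT05]). For $c\in L^2(\mathbb R^{2n})$, set
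$$
\mathcal Tc(t)=(2\pi)^{-n/2}\int c(z)\,e^{i\alpha(t,z)}\pi(z^t)g\,dz.
$$

**Lemma 2.2.** *For $D\subset\mathbb R^n$,*
$$
\|\mathcal Tc(t)\|_{L^2(D)}+\|L\mathcal Tc(t)\|_{L^2(D)}\lesssim\big\|c\,\mathbf 1_{\operatorname{dist}(x^t,D)\le1}\big\|_2.\tag{2.5}
$$
*If $c(z)=(2\pi)^{-n/2}\langle f,\pi(z)g\rangle$, then $\|c\|_2=\|f\|_2$, and for $\tau\le1$,*
$$
\|U(\cdot,0)f-\mathcal Tc\|_{S([0,\tau])}\lesssim\tau\|f\|_2.\tag{2.6}
$$

*Proof.* Let $h_y$ be uniformly bounded functions supported in the unit ball. Plancherel's formula in $\eta$ shows that $f\mapsto\langle f,\pi(y,\eta)h_y\rangle$ is bounded from $L^2(\mathbb R^n)$ to $L^2(\mathbb R^{2n})$. So is its adjoint, in the other direction.

By (2.1), $L\mathcal Tc$ has the same form as $\mathcal Tc$, with $g$ replaced by $\frac12\Delta g-V^zg$. This window depends on $z$ only through $x^t$. The change of variables $z\mapsto z^t$ and the support of $g$ then give (2.5).

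For $h_y=g$, the transform is $(2\pi)^{n/2}$ times an isometry. Thus $\mathcal Tc(0)=f$, and (2.6) follows from (2.4) and (2.5). ∎

**Lemma 2.3.** *Let $J$ be a compact interval, and let $V_k$ be centered, with $[V_k]$ bounded. If $u_k$ is bounded in $C(J;L^2)$ and $L_{V_k}u_k$ is bounded in $S'(J)$, then $(u_k)$ is relatively compact in $L^2(J\times D)$ for every ball $D$.*

*Proof.* After a dilation and a subdivision, $[V_k]\le1$ and $|J|\le1$. Given $\delta>0$, cut $J$ into at most $C(\delta)$ intervals of length $\le\delta$, on each of which the source has norm $\le\delta$. On each interval, by (2.4) and (2.6), $u_k$ is within $O(\delta)$ in $L^\infty L^2$ of some $\mathcal Tc$, started at the left endpoint, with $\|c\|_2\lesssim1$.

The ray issued from $0$ is constant. By (2.5) and Lemma 2.1, the part $|z|>R$ of $c$ therefore contributes $O(R^{-1/2})$ to the $L^2$ norm over $D$ on that interval. The part $|z|\le R$ gives a function with Lipschitz norm at most $C(R)$. For $R$ large, $u_k$ thus lies within $O(\delta)$ of a totally bounded set. ∎

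## 3. The criterion for linearizability

We use the variables
$$
u(t,x)=\varepsilon^{n/2}u^\varepsilon(\varepsilon t,\varepsilon x),\qquad t\in I=[0,T/\varepsilon],\tag{3.1}
$$
and likewise for $v$. Then $Lu=\kappa F(u)$ with the potential $V(\varepsilon t,\varepsilon x)$, so (2.4) is uniform in $\varepsilon$. Condition (3) reads $\|v\|_{L^\gamma}\to0$.

Put $\|u\|_Y=\|u\|_S$ if $s=0$, and $\|u\|_Y=\|\nabla u\|_S+\|\omega(\varepsilon x)u\|_S$ if $s>0$. Let $(\gamma,b)$ be admissible. Then $2<b\le p$ and $n/b-n/\gamma=s$. The Gagliardo–Nirenberg inequality and interpolation give, for some $\vartheta>0$,
$$
\|w\|_{L^\gamma}\lesssim\|w\|_S^{1-s}\|w\|_Y^s,\qquad\|w\|_{L^\gamma}\lesssim\|w\|_{L^\infty L^2}^\vartheta\|w\|_Y^{1-\vartheta}.\tag{3.2}
$$

The commutators of $L$ with $\nabla$ and with $\omega(\varepsilon x)$, applied to $u$, are $O(\varepsilon)(|\nabla u|+\omega(\varepsilon x)|u|)$. They are absorbed after cutting $I$ into a bounded number of intervals. (The computation is justified by mollifying $V$.) Since $1/p'=1/p+2\sigma/\gamma$, we get, with $w=u-v$,
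$$
\|v\|_Y\lesssim1,\qquad\|w\|_Y\lesssim\|u\|_{L^\gamma}^{2\sigma}\|u\|_Y.\tag{3.3}
$$

These estimates give local existence by the usual fixed point argument. By subdividing the time interval, they also show that a bound on $\|u\|_{L^\gamma}$ implies a bound on $\|u\|_Y$. The solution persists as long as $\|u\|_{L^\gamma}$ is finite.

**(3) ⇒ (1).** Let $\delta_0>0$ be small, and work on an interval $[0,t]$ on which $\|w\|_{L^\gamma}\le\delta_0$. There $\|u\|_Y\lesssim1$. From $|F(u)|\lesssim|v|^{2\sigma+1}+|w|^{2\sigma+1}$ we obtain
$$
\|w\|_S\lesssim\|v\|_{L^\gamma}^{2\sigma}\|v\|_S+\delta_0^{2\sigma}\|w\|_S.
$$
So $\|w\|_S=o(1)$, and $\|w\|_{L^\gamma}=o(1)$ by (3.2). By continuity, this holds on all of $I$. Then $\|u\|_{L^\gamma}\to0$, and (3.3) gives $\|w\|_Y\to0$.

**(1) ⇒ (2)** is obvious.

**(2) ⇒ (4).** As long as $\|w\|_{L^\gamma}\le1$, $u$ is bounded in $Y$, and the second inequality of (3.2) gives $\|w\|_{L^\gamma}=o(1)$. Hence $u$ is bounded in $Y(I)$, and $F(u)$ is bounded in $L^{p'}$.

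Suppose that (4) fails along a sequence, with parameters $(t_k,\lambda_k,z_k)$. Hölder's inequality gives
$$
|\langle v^\varepsilon(\varepsilon t),G^\varepsilon_{\lambda,z}g\rangle|\lesssim(\lambda/\varepsilon)^{n(1/2-1/r)}\|v(t)\|_r.\tag{3.4}
$$
If $s>0$, use this with $r=2$ and with $r$ slightly larger than $n\sigma$. It shows that $\lambda_k/\varepsilon_k$ is bounded above and below.

Apply the dilation and the Galilean transformation which carry the packet to $g$ at time $0$. The potentials $V_k$ are now centered, with $[V_k]\le[V]$. The time intervals contain $0$ and have length at least $T$. After an extraction, they all contain the same interval $J$, equal to $[0,T/2]$ or $[-T/2,0]$. On $J$,
$$
L_{V_k}(u_k-v_k)=\kappa c_kF(u_k),\qquad c_k=(\varepsilon_k/\lambda_k)^{2\sigma s}\to c\in\,]0,\infty[.
$$
Moreover $F(u_k)$ is bounded in $L^{p'}$, and $|\langle v_k(0),g\rangle|\gtrsim1$.

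By Lemma 2.3 and (2), we may assume that $v_k$ and $u_k$ converge to the same function $\psi$, in $L^2_{\rm loc}$ and almost everywhere. The left side above tends to $0$ as a distribution, while $F(u_k)\rightharpoonup F(\psi)$. So $\psi=0$. But $t\mapsto\langle v_k(t),g\rangle$ is uniformly Lipschitz, so $\psi\ne0$, a contradiction.

**(4) ⇒ (3).** If $s=0$, cut $[0,T]$ into intervals of length at most $1$ and apply Theorem 1.5.

Let $s>0$, and let $\rho_\delta(x)=\delta^{-n}g(-x/\delta)/\int g$. For fixed $\delta$, condition (4) with $\lambda=\delta\varepsilon$ and $\eta=0$ gives $\sup_t\|v(t)*\rho_\delta\|_\infty\to0$. Also $\|v-v*\rho_\delta\|_2\lesssim\delta$, and $v$ is bounded in $H^1$. Therefore
$$
\sup_t\|v(t)\|_r\to0\qquad\text{for }2<r<2n/(n-2)_+.\tag{3.5}
$$
Now interpolate $L^\gamma$ between $L^\infty L^{n\sigma}$ and $L^aL^r$, where $2/a+n/r=1/\sigma$ and $a\in\,]p,\gamma[$ is close to $\gamma$. The second norm is bounded by $\|v\|_Y$, as in (3.2). This gives (3).

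Finally, (1.2) is (3.5) for $r=2\sigma+2$. It implies (3.5) for all $r$ by interpolation, and hence (4), by (3.4) with $r=n\sigma$. Theorem 1.1 is proved. ∎

*Proof of Corollary 1.2.* Suppose that (4) fails, with $t_k\to t$. By Egorov's theorem, $v^{\varepsilon_k}(t_k)$ has Wigner measure $\nu_t$ along a subsequence, without loss of mass.

The Wigner measure of the packets is zero, or absolutely continuous with respect to some $\delta_y\otimes d\xi$, or a Dirac mass. The last case requires $\lambda_k/\varepsilon_k\to\infty$, hence $s=0$. In each case the measure is singular with respect to $\nu_t$. The joint measure of the two families therefore vanishes (see [GMMP97]). As no mass of $v^{\varepsilon_k}(t_k)$ is lost, the scalar products tend to $0$, a contradiction. ∎

## 4. Why is a linear solution large?

We prove Theorem 1.5. In §§4.1 and 4.2, $[V]\le1$ and time runs over $[0,1]$. Define the density of packets
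$$
\mu_c(t,x)=\int|c(z)|^2\langle x-x^t(z)\rangle^{-n-1}dz.
$$
If $c$ is supported in a cube of side $N$, the Cauchy–Schwarz inequality gives
$$
|\mathcal Tc|^2\lesssim N^{2n}\mu_c.\tag{4.1}
$$

### 4.1. A weighted estimate

We use the Bourgain–Demeter theorem [BD15] in the following form. Let $K\ge1$. Suppose that the $\widehat f_j$ are supported in boundedly overlapping balls of radius $O(M)$, contained in $B(0,O(KM))$. Then, for every $\delta>0$,
$$
\Big\|\sum_je^{it\Delta/2}f_j\Big\|_{L^p(|t|\le M^{-2})}\lesssim_\delta K^\delta M^{-2/p}\Big(\sum_j\|f_j\|_p^2\Big)^{1/2}.\tag{4.2}
$$
To obtain it, scale to $M=1$ and apply $\ell^2$ decoupling to the functions $\zeta(t)e^{it\Delta/2}f_j$. Here $\zeta$ is a Schwartz function with $|\zeta|\ge1$ on $[-1,1]$ and $\widehat\zeta$ compactly supported. Then use $\|e^{it\Delta/2}f_j\|_p\lesssim\langle t\rangle^{n+1}\|f_j\|_p$. Compare [Sch22].

The next result is a variant of the refined decoupling inequality of [GIOW20]. As in [BHS20], the equation is compared with the free one on small sets.

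**Proposition 4.1.** *If $c\ne0$ is supported in a cube of side $N\ge1$, then for every $\delta>0$,*
$$
\int_0^1\!\!\int|\mathcal Tc|^p\mu_c^{1-p/2}\,dx\,dt\lesssim_\delta N^\delta\|c\|_2^2.
$$

*Proof.* Let $D(N)$ be the best constant, over all $V$ with $[V]\le1$. By (4.1), $D(N)\lesssim N^{np}$. We claim that for every integer $K\ge2$ and every $N\ge K^{(n+4)/2}$,
$$
D(N)\le C_\delta K^{p\delta}D(N/K)+C.\tag{4.3}
$$
Choosing $K$ with $C_\delta\le K^{p\delta}$ and iterating gives $D(N)\lesssim N^{2p\delta}$, which proves the proposition.

*Step 1: reductions.* Apply (2.1) along the ray issued from a point $z_0$ of the cube. The packet of $V$ with label $z$ becomes the packet of $V^{z_0}$ with label $z-z_0$, times a phase which is independent of $t$, as one checks by differentiating it. We may thus assume that $V$ is centered and that the cube contains $0$. Then $|z^t|\lesssim N$ on the cube, and $|\nabla V|\lesssim N$ near the support of $\mathcal Tc$.

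Cut the cube into cubes $B$ of side $M=N/K\ge N^{1/2}$. Put $c_B=c\mathbf 1_B$, $\mu=\mu_c$, $\mu_B=\mu_{c_B}$ and $\tau=M^{-2}\le1/N$.

Fix $(t_0,x_0)$ and let $J=[t_0-\tau,t_0+\tau]\cap[0,1]$. The velocities are $O(N)$. So on $J\times B(x_0,2)$, the functions $\mu$ and $\mu_B$ are comparable to their values $\bar\mu$ and $\bar\mu_B$ at $(t_0,x_0)$.

*Step 2: comparison with the free flow.* Let $\chi$ be a smooth cutoff supported in $B(x_0,2)$ and equal to $1$ on $B(x_0,1)$. Set
$$
w=\exp\Big(i\int_{t_0}^tV(t',x_0)\,dt'\Big)\chi\,\mathcal Tc.
$$
Up to a unimodular factor,
$$
\big(i\partial_t+\tfrac12\Delta\big)w=\chi L\mathcal Tc+\big(V-V(t,x_0)\big)\chi\mathcal Tc+\nabla\chi\cdot\nabla\mathcal Tc+\tfrac12(\Delta\chi)\mathcal Tc.
$$
The gradient of $\mathcal Tc$ is the sum of $\mathcal T(i\xi^tc)$ and of a term with window $\nabla g$. By (2.5) and its proof, the right side is $O(N\bar\mu^{1/2})$ in $L^\infty(J;L^2)$. Hence
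$$
\|w-e^{i(t-t_0)\Delta/2}w(t_0)\|_{L^p(J\times\mathbb R^n)}\lesssim N\tau\bar\mu^{1/2}.
$$

*Step 3: decoupling.* We have $w(t_0)=\sum_Bf_B$, where $f_B=\chi\mathcal Tc_B(t_0)$. If $f_B\ne0$, choose $z_B\in B$ with $|x^{t_0}(z_B)-x_0|\le3$, and set $\xi_B=\xi^{t_0}(z_B)$. Since the flow is bi-Lipschitz, $|\xi_B-\xi_{B'}|\lesssim M$ forces $|z_B-z_{B'}|\lesssim M$. So the balls $B(\xi_B,CM)$ have bounded overlap.

Let $\Pi_B$ be a smooth Fourier cutoff to such a ball, equal to $1$ within distance $M$ of $\xi^{t_0}(B)$. For $z\in B$ and every $l$, we have $\|(1-\Pi_B)\chi\pi(z^{t_0})g\|_2\lesssim M^{-l}$. Taking $l$ large,
$$
\sum_B\|(1-\Pi_B)f_B\|_2\lesssim M^{-l}N^n\bar\mu^{1/2}\le\tau\bar\mu^{1/2}.
$$
Apply (4.2) to the functions $\Pi_Bf_B$, and the Strichartz estimate to the rest. This gives
$$
\|w\|_{L^p(J\times\mathbb R^n)}^p\lesssim_\delta K^{p\delta}\tau\Big(\sum_B\|f_B\|_p^2\Big)^{p/2}+(N\tau)^p\bar\mu^{p/2}.
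$$

*Step 4: summation.* As $\sum\bar\mu_B=\bar\mu$, Hölder's inequality yields
$$
\Big(\sum_B\|f_B\|_p^2\Big)^{p/2}\le\bar\mu^{p/2-1}\sum_{c_B\neq0}\|f_B\|_p^p\,\bar\mu_B^{1-p/2}.
$$
Divide the result of Step 3 by $\tau\bar\mu^{p/2-1}$, and integrate in $(t_0,x_0)\in[0,1]\times\mathbb R^n$. By Step 1,
$$
\iint|\mathcal Tc|^p\mu^{1-p/2}\le C_\delta K^{p\delta}\sum_B\iint|\mathcal Tc_B|^p\mu_B^{1-p/2}+CN^p\tau^{p-1}\|c\|_2^2.
$$
Since $N^p\tau^{p-1}=K^{2p-2}N^{2-p}\le1$, (4.3) follows. ∎

### 4.2. The unit scale

Let $q=2(n+2)/(n+1)$, so that $2<q<p$ and $q\le3$.

**Proposition 4.2.** *There is $\beta>0$ such that $\|\mathcal Tc\|_{L^q}\lesssim A^\beta$ whenever $\|c\|_2\le1$ and $\|c\|_\infty\le A\le1$.*

*Proof.* We may assume that $c$ has compact support. Lemma 2.1, summed over dyadic $r$, gives
$$
\iint\mu_c\,\mu_{c'}\lesssim\iint\frac{|c(z)|^2|c'(z')|^2}{\langle z-z'\rangle}\,dz\,dz'.\tag{4.4}
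$$
Thus $\|\mu_c\|_{L^2}^2\lesssim R^{2n}A^2+R^{-1}$ for all $R\ge1$. As $\|\mu_c\|_{L^1}\lesssim1$, we get $\|\mu_c\|_{L^{q/2}}\lesssim A^{\beta_0}$ for some $\beta_0>0$.

Let $B,B'$ be cubes of side $N$, at distance at least $N$. Put $a=\frac12-\frac1p=\frac1{n+2}$, so that $\frac2q=\frac2p+a$, and write
$$
\mathcal Tc_B\,\mathcal Tc_{B'}=\big(\mu_B^{-a}\mathcal Tc_B\big)\big(\mu_{B'}^{-a}\mathcal Tc_{B'}\big)(\mu_B\mu_{B'})^a.
$$
Estimate the first two factors in $L^p$ by Proposition 4.1, and the third in $L^{1/a}$ by (4.4). This gives
$$
\|\mathcal Tc_B\,\mathcal Tc_{B'}\|_{L^{q/2}}\lesssim N^{-a/2}\|c_B\|_2\|c_{B'}\|_2.\tag{4.5}
$$

We now use a Whitney decomposition, as in [TVV98]. Fix a dyadic $N_0\ge1$. Up to a null set, $\mathbb R^{2n}\times\mathbb R^{2n}$ is partitioned into products $B\times B'$ of dyadic cubes of two kinds:

- equal or adjacent cubes of side $N_0$;
- non-adjacent cubes of side $N\ge N_0$ whose parents are adjacent.

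Each cube has $O(1)$ partners. Expand $|\mathcal Tc|^2$ accordingly. By (4.1), the pairs of the first kind contribute $O(N_0^{2n}\mu_c)$ pointwise. The others are summed by (4.5) and the Cauchy–Schwarz inequality. Hence
$$
\|\mathcal Tc\|_{L^q}^2\lesssim N_0^{2n}A^{\beta_0}+N_0^{-a/2},
$$
and we optimize in $N_0$. ∎

Let now $v$ be a linear solution on $[0,1]$ with $\|v(t)\|_2=1$, and let $A=\sup_{t,z}|\langle v(t),\pi(z)g\rangle|$. Cut $[0,1]$ into intervals of length $\tau\approx A^\beta$. On each of them, apply (2.6) and Proposition 4.2 from the left endpoint, extending $V$ by $0$ after time $1$. We obtain
$$
\|v\|_{L^q([0,1]\times\mathbb R^n)}^q\lesssim\tau^{-1}\big(A^{\beta q}+\tau^q\big)\lesssim A^{\beta(q-1)}.\tag{4.6}
$$

### 4.3. Proof of Theorem 1.5

The selection of the scale follows [JKV19]. We adapt it because (2.2) is only available for $U_1$.

After a subdivision and a dilation, $I=[0,\tau_0]$ and $[V]\le1$. Let $\Phi=|v|^{p-2}v$, and set
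$$
h(t)=\mathbf 1_I(t)\|v(t)\|_p^{p-1},\qquad\Lambda=\sup_{J\subset I}|J|^{-1/p}\int_Jh,
$$
where $J$ ranges over intervals. Write $v$ by Duhamel's formula for $U_1$, with source $V_2v$, and pair it with $\Phi$. By (2.2),
$$
\|v\|_{L^p}^{2p}\lesssim\sup_{t'}\Big\|\int_{t'}^{\tau_0}U_1(t',t)\Phi(t)\,dt\Big\|_2^2\lesssim\iint\frac{h(t)h(t')}{|t-t'|^{2/p}}\,dt\,dt'.
$$

Let $\mathcal M$ be the maximal operator. Splitting at $|t-t'|=r$ and optimizing in $r$,
$$
\int\frac{h(t')\,dt'}{|t-t'|^{2/p}}\lesssim\inf_{r>0}\big(r^{1-2/p}\mathcal Mh(t)+\Lambda r^{-1/p}\big)\lesssim\Lambda^{\frac{p-2}{p-1}}\,\mathcal Mh(t)^{\frac1{p-1}}.
$$
Since $\|h\|_{p'}^{p'}=\|v\|_{L^p}^p$, the maximal theorem gives $\|v\|_{L^p}^p\lesssim\Lambda^{(p-2)/(p-1)}$.

It remains to bound $\Lambda$. Dilate $J$ to $[0,1]$. The potential still satisfies $[V]\le1$, and $|J|^{-1/p}\int_Jh$ becomes $\|v\|_{L^{p-1}([0,1];L^p)}^{p-1}$. Interpolate between $L^q_{t,x}$ and an admissible space $L^aL^b$, with $b>p$, so as to reach the space exponent $p$. The resulting time exponent tends to $p$ as $b\to p$, so it exceeds $p-1$ for $b$ close to $p$. By (2.4) and (4.6), $\Lambda$ is bounded by a positive power of the supremum in Theorem 1.5. ∎

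## 5. Bounded data below the critical power

We prove Theorem 1.3, in the variables (3.1). Restriction estimates were used for mass-subcritical equations by Masaki [Mas16]. Since $\sigma<2/n$, the solution is global, and the conservation laws bound $u$ in $L^\infty H^1$ for both signs of $\kappa$.

Assume (1.2), that is, $\sup_t\|v(t)\|_{2\sigma+2}\to0$. By (3.4), $\langle v^\varepsilon(t),G^\varepsilon_{\lambda,z}g\rangle\to0$ uniformly for $\lambda\le R\varepsilon$, for each $R$. For $R\varepsilon\le\lambda\le\sqrt\varepsilon$, we use the bound $\|e^{it\Delta/2}g\|_1\lesssim\langle t\rangle^{n/2}$, which gives
$$
|\langle v^\varepsilon(t),G^\varepsilon_{\lambda,z}g\rangle|\lesssim\|u_0^\varepsilon\|_\infty\Big(\lambda+\frac{\varepsilon t}\lambda\Big)^{n/2}\lesssim\Big(\sqrt\varepsilon+\frac TR\Big)^{n/2}.
$$
Theorem 1.5 then shows that $\|v\|_{L^p}\to0$.

Choose $q<\gamma$ for which (1.3) holds. Then $q<p$, and the corresponding $r$ lies in $[2,\infty]$. The explicit kernel gives
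$$
|v^\varepsilon(t,x)|=(2\pi\varepsilon t)^{-n/2}\Big|Eu_0^\varepsilon\Big(\frac1{\varepsilon t},\frac x{\varepsilon t}\Big)\Big|.
$$
With $t=1/(\varepsilon\tau)\le T$, and since $n+2-nq/2>0$,
$$
\|v\|_{L^q}^q=\varepsilon^{nq/2-n-1}\int_0^T\!\!\int|v^\varepsilon|^q=C\iint_{\tau\ge1/\varepsilon T}t^{\,n+2-nq/2}|Eu_0^\varepsilon|^q\,d\tau\,d\zeta\lesssim\|u_0^\varepsilon\|_r^q\lesssim1.
$$
As $q<\gamma<p$, interpolation gives $\|v\|_{L^\gamma}\to0$.

For $2(n+1)/n<\gamma<p$, the inhomogeneous estimates of Foschi [Fos05] and Vilela [Vil07] include
$$
\Big\|\int_0^te^{i(t-t')\Delta/2}\Phi(t')\,dt'\Big\|_{L^\gamma}\lesssim\|\Phi\|_{L^\rho},\qquad\frac1\rho=\frac1\gamma+\frac2{n+2}=\frac{2\sigma+1}\gamma.
$$
So $\|u\|_{L^\gamma}\le o(1)+C\|u\|_{L^\gamma}^{2\sigma+1}$ on every initial subinterval of $I$. By continuity, $\|u\|_{L^\gamma}\to0$. Estimate (3.3) holds with $\|u\|_Y=\|u\|_S+\|\nabla u\|_S$, and it gives $u-v\to0$ in $L^\infty H^1$.

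Conversely, suppose that $u-v\to0$ in $L^\infty L^2$ and that (1.2) fails. By the argument leading to (3.5), $|v*\rho_\delta|\gtrsim1$ at a sequence of points, for some fixed $\delta$. Translate these points to the origin. The functions $u$ and $v$ are bounded in $H^1$ and their time derivatives in $H^{-1}$. So they converge in $C_tL^2_{\rm loc}$, along a subsequence, to the same function $\psi\ne0$. This function solves both the linear and the nonlinear equation, which is impossible. ∎

## 6. Large data at the critical power

Here $\sigma=2/n$. By (3.1), we may work with $\varepsilon=1$ and varying potentials. We use Dodson's theorems [Dod], together with the small data theory: if $V=0$ and $m$ is as in Theorem 1.4, every solution with $\|\psi(t)\|_2\le m$ is global, and
$$
\|\psi\|_{L^p(\mathbb R^{1+n})}^p\le C_m\|\psi(t)\|_2^2.\tag{6.1}
$$

The decomposition is in the spirit of [BG99], but we extract the profiles from the nonlinear solution itself. No stability theory or orthogonality of parameters is then needed for part (i).

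Call $(u_k)$ an *approximate solution*, with potentials $V_k$ on intervals $I_k=[a_k,b_k]$, if:

- $[V_k]|I_k|^2$ is bounded, and $U_k$ satisfies (2.2) on $I_k$, uniformly in $k$;
- $u_k$ is bounded in $C(I_k;L^2)\cap L^p$;
- $L_{V_k}u_k-\kappa F(u_k)\to0$ in $S'(I_k)$.

This notion is invariant under the symmetries of Section 2. Write $v_k=U_k(\cdot,a_k)u_k(a_k)$. If $\limsup\|v_k\|_{L^p}\le\delta$ and $\delta$ is small, then (2.4) and a continuity argument give
$$
\limsup\|u_k\|_{L^p}\le2\delta,\qquad\limsup\|u_k-v_k\|_S\lesssim\delta^{p-1}.\tag{6.2}
$$

**Proposition 6.1.** *Let $(u_k)$ be an approximate solution with $\|u_k(a_k)\|_2\le m$ and $\|v_k\|_{L^p}\ge\delta>0$. After an extraction, and a symmetry for each $k$, we have $0\in I_k$, $|I_k|\ge1$, and the following.*

*(a) $v_k(0)\rightharpoonup\phi$, with $\|\phi\|_2\ge c(m,\delta)>0$.*

*(b) There is a solution $\psi$ of the nonlinear equation on the limit interval, with $\|\psi(t)\|_2=\|\phi\|_2$. Its potential satisfies $[V_\infty]\le\liminf[V_k]|I_k|^2$.*

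*(c) $u_k=\psi_k+w_k$, where $(\psi_k)$ and $(w_k)$ are approximate solutions, $\psi_k(a_k)=U_k(a_k,0)\phi$, and*
$$
\|u_k\|_{L^p}^p=\|\psi\|_{L^p}^p+\|w_k\|_{L^p}^p+o(1),\qquad\|u_k(a_k)\|_2^2=\|\phi\|_2^2+\|w_k(a_k)\|_2^2+o(1).
$$

*Proof.* Theorem 1.5 provides a packet, which we move to $g$ at time $0$. This gives (a), with $V_k$ centered, $|I_k|\ge1$, and hence $[V_k]$ bounded. Extend $V_k$ by $0$ outside $I_k$. We may assume that $a_k\to a$ and $b_k\to b$ in $[-\infty,\infty]$, and that $V_k\to V_\infty$ weak-$*$ in $L^\infty_{\rm loc}$. If $I_\infty=\,]a,b[$ is unbounded, then $V_\infty=0$.

*Step 1: the linear flows converge.* Fix $f\in L^2$ and $t'$. By Lemma 2.3, we can pass to the limit in the product $V_k\,U_k(\cdot,t')f$. By uniqueness, $U_k(t,t')f\rightharpoonup U_\infty(t,t')f$, locally uniformly in $t$. The norms are equal, so the convergence is strong.

Define
$$
\mathcal U_k(f,\Phi)(t)=\mathbf 1_{I_k}(t)\Big(U_k(t,0)f-i\int_{a_k}^tU_k(t,t')\Phi(t')\,dt'\Big).
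$$
These operators are uniformly bounded from $L^2\times L^{p'}(\mathbb R^{1+n})$ to $L^p(\mathbb R^{1+n})$. They converge strongly to $\mathcal U_\infty$. Indeed, by density we may take $f$ and $\Phi$ smooth and compactly supported. On bounded time intervals, interpolate the convergence in $L^\infty L^2$ with the bound in $L^{q_1}L^{r_1}$. For large $|t|$, (2.2) gives $\|\mathcal U_k(f,\Phi)(t)\|_p^p\lesssim t^{-2}$. The adjoints converge strongly for the same reasons.

*Step 2: the nonlinear limit.* Extend $u_k$ by $0$. By Lemma 2.3, we may assume that $u_k\to\psi$ almost everywhere. Then $u_k\rightharpoonup\psi$ in $L^p$ and $F(u_k)\rightharpoonup F(\psi)$ in $L^{p'}$. We have
$$
u_k=\mathcal U_k\big(v_k(0),\kappa F(u_k)\big)+o(1)\quad\text{in }L^p.
$$
The convergence of the adjoints gives $\psi=\mathcal U_\infty(\phi,\kappa F(\psi))$. So $\psi$ is a solution on $I_\infty$, and $U_\infty(0,t)\psi(t)\to\phi$ as $t\to a$. Conservation of mass gives (b).

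*Step 3: the splitting.* Put $\psi_k=\mathcal U_k(\phi,\kappa F(\psi))$ and $w_k=u_k-\psi_k$. By Step 1, $\psi_k\to\psi$ in $L^p$, so $(\psi_k)$ is an approximate solution. The Brezis–Lieb lemma [BL83] gives the first identity in (c), and its proof gives
$$
F(u_k)-F(u_k-\psi)-F(\psi)\to0\quad\text{in }L^{p'}.
$$
Hence $(w_k)$ is an approximate solution. The second identity follows from $w_k(a_k)=U_k(a_k,0)(v_k(0)-\phi)$. ∎

*Proof of Theorem 1.4 (i).* Let $K=C_mm^2+2$. It suffices to show that $\|u\|_{L^p(I\times\mathbb R^n)}^p<K$ for every solution with $\|u(t)\|_2\le m$, provided that $[V]|I|^2$ is small enough in terms of $m$. We can then subdivide $[0,T]$ and use the continuation criterion.

If this is false, there are solutions $u_k$ with $\|u_k\|_{L^p(I_k\times\mathbb R^n)}^p=K$ and $[V_k]|I_k|^2\to0$. Dilate so that $|I_k|=\tau_0$, and use (2.3). Since $V_{k,2}u_k\to0$ in $L^1L^2$, $(u_k)$ is an approximate solution for the potentials $V_{k,1}$.

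Fix a small $\delta\le1/2$. Apply Proposition 6.1 to $u_k$, then to $w_k$, and so on, as long as the upper limit of the $L^p$ norm of the linear part exceeds $\delta$. Each step removes a mass at least $c(m,\delta)^2$, so the process stops. At each step $V_\infty=0$. By (6.1) and (6.2),
$$
K\le\sum_j\|\psi^j\|_{L^p}^p+(2\delta)^p\le C_m\sum_j\|\phi_j\|_2^2+1\le C_mm^2+1,
$$
a contradiction. ∎

*Proof of Theorem 1.4 (ii).* The change of variables $x\mapsto\sqrt\varepsilon x$ leads to $\varepsilon=1$ and the potentials $V(t,\sqrt\varepsilon x)/\varepsilon$. Their derivatives of each order $\ge2$ are bounded uniformly in $\varepsilon$. So (2.2) holds uniformly on some interval $[0,T_0]$, with $T_0\le1$. By part (i), the rescaled solutions form an approximate solution.

Apply Proposition 6.1 repeatedly, taking for $\delta$ half the upper limit of the $L^p$ norm of the current linear part. If that limit is zero, take all further $\phi_j=0$. A diagonal extraction gives the decomposition of $u_0^\varepsilon$ and of its mass. Since $\sum\|\phi_j\|_2^2\le m^2$, part (a) forces these upper limits to tend to $0$. By (6.2), the $\ell$-th remainder is then close to $U^\varepsilon(\cdot,0)r_\ell^\varepsilon$ in $L^\infty L^2$.

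It remains to compare $\psi_k^j$ with the exact solution having the same datum. Both are bounded in $L^p$, the second by part (i). We have
$$
|F(u)-F(u')|\lesssim\big(|u|^{4/n}+|u'|^{4/n}\big)|u-u'|.
$$
Applying (2.4) on a bounded number of intervals on which both $L^p$ norms are small, we see that their difference tends to $0$ in $S$. ∎

## Appendix A. Two counterexamples

**Proposition A.1.** *Let $\kappa=1$. In each of the following cases, there are data with $\|u_0^\varepsilon\|_2+\|\varepsilon\nabla u_0^\varepsilon\|_2$ bounded which satisfy condition (4) of Theorem 1.1, with $s$ replaced by $0$, but are not linearizable in $L^2$.*

*(a) $V=0$ and $0<\sigma<2/n$. The data also satisfy (1.2), and they are bounded in $L^\infty$ if $\sigma\le1/n$.*

*(b) $\sigma=2/n$ and $V=(\sum_j\sin^2x_j)^{(1+a)/2}\in C^{1,a}$, with $0<a<1$.*

*Proof.* Let $H=-\frac12\varepsilon^2\Delta+V$, let $\mathcal E$ be the bottom of its spectrum, and drop the superscript $\varepsilon$. We shall construct data, bounded in $L^2$, such that
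$$
\|(H-\mathcal E)u_0\|_2=o(\varepsilon),\qquad\varepsilon^{n\sigma-1}\|u_0\|_\infty^{2\sigma}\lesssim1,\qquad\varepsilon^{n\sigma-1}\|u_0\|_{2\sigma+2}^{2\sigma+2}\gtrsim1.\tag{A.1}
$$

Such data are not linearizable. Indeed, $v=e^{-i\mathcal Et/\varepsilon}u_0+o(1)$ in $L^2$. Conservation of energy and $H\ge\mathcal E$ give $\varepsilon^{n\sigma-1}\|u(t)\|_{2\sigma+2}^{2\sigma+2}\lesssim1$. Suppose that $w=e^{i\mathcal Et/\varepsilon}u-u_0$ tends to $0$ in $L^\infty(0,T;L^2)$. Splitting according to whether $|w|\le R\|u_0\|_\infty$ or not, we find, for $R\ge1$,
$$
\varepsilon^{n\sigma-1}\int|F(u_0+w)-F(u_0)|\,|u_0|\lesssim R^{2\sigma}\|w\|_2+R^{-1}.
$$
Therefore
$$
i\frac d{dt}\langle w,u_0\rangle=\varepsilon^{n\sigma-1}\|u_0\|_{2\sigma+2}^{2\sigma+2}+o(1),
$$
which contradicts $w\to0$.

(a) Take $u_0=\ell^{-n/2}g(x/\ell)$ with $\ell=\varepsilon^{1-1/(n\sigma)}\gg\sqrt\varepsilon$. Then (A.1) holds, with $\mathcal E=0$. Condition (1.2) holds because $\|\varepsilon\nabla u_0\|_2\to0$. The scalar products in (4) are $O((\sqrt\varepsilon/\ell)^{n/2})+o(1)$. If $\sigma\le1/n$, then $\ell\ge1$, so $u_0$ is bounded.

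(b) Let $\Theta>0$ be the periodic ground state, normalized in $L^2$ of a cell. Its eigenvalue is $\mathcal E$. Put $\ell=\varepsilon^{2/(3+a)}\ll\sqrt\varepsilon$. A test function of width $\ell$ gives $\mathcal E\lesssim\ell^{1+a}=\varepsilon^2/\ell^2$. Hence $\|\nabla\Theta\|_{L^2(\rm cell)}\lesssim1/\ell$, and half of the mass of $\Theta$ lies within $O(\ell)$ of the well. Also $-\Delta\Theta\lesssim\ell^{-2}\Theta$, so $\|\Theta\|_\infty\lesssim\ell^{-n/2}$.

Take $u_0=R^{-n/2}g(x/R)\Theta$ with $R=\sqrt\varepsilon/\ell\to\infty$. Then
$$
\|(H-\mathcal E)u_0\|_2\lesssim\frac{\varepsilon^2}{R\ell}=\varepsilon^{3/2},\qquad\|u_0\|_\infty\lesssim\varepsilon^{-n/4},\qquad\|u_0\|_p^p\gtrsim(R\ell)^{-2}=\varepsilon^{-1}.
$$
This is (A.1). The mass of $u_0$ in any unit ball is $O(R^{-n})$, so (4) holds. ∎
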